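\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ang}{{\not\negmedspace\partial}}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\td}{\tilde d}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A short proof of the local energy estimate for metrics asymptotically close to Kerr}
\author{Claude}
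\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the local energy estimate of Lindblad and Tohaneanu for the wave
equation on metrics that approach a Kerr metric with small angular momentum. In place of a
pseudodifferential multiplier we use an approximate time integral of the solution, obtained by
solving one elliptic equation on each time slice. The estimate then follows by integration by
parts. Only one derivative of the metric is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the local energy estimate that Lindblad and Tohaneanu \cite{LT20} established
for $\Box_g$ when $g$ settles down slowly to a Kerr metric with small angular momentum. Their
argument uses a pseudodifferential multiplier and estimates for operators with rough symbols.
We show that one can instead solve an elliptic equation on each time slice and integrate by parts.

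The remainder of this section states the theorem and explains the idea. Section 2 collects the
classical vector field estimates that we use away from trapping. The new argument is in
Section 3, and Section 4 puts the two together.

\subsection{Statement of the result and history}

\subsubsection{Assumptions on the metric}
Let $g_K$ be the Kerr metric with mass $M$ and angular momentum per unit mass $0\le a\ll M$, and
let $g_S$ be the Schwarzschild metric. We use the coordinates $(t,x)$, $x=r\omega$, of
\cite{TT,LT20}, where $t$ is called $\tilde v$ or $\tilde t$. They are smooth across the event
horizon, have spacelike time slices, and agree with the Boyer--Lindquist coordinates away from
the horizon. In them
\begin{equation}\label{KS}
|g_K-g_S|+r|\pa(g_K-g_S)|\lesssim ar^{-2},\qquad \pa=(\pa_t,\pa_x).
\end{equation}
We work in $\{t\ge0,\ r\ge r_e\}$, where $r_e$ lies between the two horizons, and write
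$I_{ps}=\{|r-3M|\le M/4\}$.

Let $g$ be a $C^1$ metric and let $h^{\alpha\beta}=g^{\alpha\beta}-g_K^{\alpha\beta}$. We assume
that $|h|+|\pa h|\le\epsilon$ everywhere, and that
\begin{equation}\label{hps}
|h|+|\pa h|\le\kappa_1(t),\qquad |\pa_th|\le\kappa_0(t)\qquad\text{in } I_{ps},
\end{equation}
for some functions $\kappa_0,\kappa_1\le\epsilon$. We set $\kappa^2=\kappa_0+\kappa_1^2$.

For large $r$ there are two alternatives. Let $r^*=r+2M\log(r-2M)$, $s=\la t-r^*\ra$ and
$\sigma=d(t-r^*)$. Fix $0<\delta\le1$ and a large $R_1$. In $r\ge R_1$ we assume one of the following.
\begin{itemize}
\item[(I)] $|h|+r|\pa h|\le\epsilon r^{-\delta}$.
\item[(II)] The bound in (I) holds where $r^*\le t/2$, and where $r^*>t/2$ we have
\begin{equation}\label{weak}
\begin{aligned}
|\pa(h(\sigma,\sigma))|+s^{-1}|h(\sigma,\sigma)|&\le\epsilon\la t\ra^{-1-\delta},\\
|\pa h|+s^{-1}|h|&\le\epsilon\mu,\qquad \mu=\la t\ra^{-1-\delta}+(\la t\ra s)^{-1/2-\delta}.
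\end{aligned}
\end{equation}
\end{itemize}
In the null frame notation of \cite{LT20}, $h(\sigma,\sigma)=4h^{\underline L\underline L}$.

\subsubsection{The norms}
We recall the definitions from \cite{TT,LT20}. All time integrals are over $[t_0,t_1]$. Let
\[
E(t)=\|\pa u(t)\|_{L^2}^2,\qquad
\|u\|_{LE}=\sup_{R}\|\la r\ra^{-1/2}u\|_{L^2([t_0,t_1]\times\{\la r\ra\approx R\})}.
\]
Let $\tau$ and $\Phi$ be dual to $t$ and to the azimuthal angle $\phi$. Near $I_{ps}$ the symbol of
the Kerr metric factors as $g_K^{tt}(\tau-\tau_1)(\tau-\tau_2)$, where the $\tau_i(x,\xi)$ are real,
smooth and homogeneous, with $|\tau_i|\approx|\xi|$. Let $r_a(\Phi/\tau)$ be the root near $3M$ of
\begin{equation}\label{Ra}
R_a=(r^2+a^2)(r^3-3Mr^2+a^2r+a^2M)\tau^2-2aM(r^2-a^2)\tau\Phi-a^2(r-M)\Phi^2,
\end{equation}
and let $\varrho_i=r-r_a(\Phi/\tau_i)$. The symbols $\tau_i$ and $\varrho_i$ are cut off near $\xi=0$
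before they are quantized.

Let $\chi,\tilde\chi,\tilde\chi_0$ be radial cutoffs with values in $[0,1]$. The function $\chi$ is
supported in $I_{ps}$ and equals $1$ for $|r-3M|\le M/8$. The function $\tilde\chi$ equals $1$ on
$I_{ps}$ and has slightly larger support. The function $\tilde\chi_0$ vanishes for $|r-3M|\le M/16$
and equals $1$ on the support of $1-\chi$. With
$\|z\|^2_{L^2_{\varrho_i}}=\|\varrho_i(D,x)z\|_{L^2}^2+\|z\|_{H^{-1}}^2$, set
\begin{align*}
\|u\|_{LE^1_K}&=\sum_{\{i,j\}=\{1,2\}}\|\chi(D_t-\tau_j(D,x))\chi u\|_{L^2L^2_{\varrho_i}}\\
&\qquad+\|\tilde\chi_0\pa_tu\|_{LE}+\|\tilde\chi_0\ang u\|_{LE}+\|\pa_ru\|_{LE}+\|r^{-1}u\|_{LE},\\
\|D_tu\|_{LE^0}&=\|\chi D_r\la D_x\ra^{-1}\chi D_tu\|_{L^2L^2}+\|\chi\la D_x\ra^{-1}\chi D_tu\|_{L^2L^2}.
\end{align*}
The inhomogeneous term is measured by
\begin{equation}\label{Bdef}
\begin{split}
B(F,u)={}&\inf_{F=F_1+F_2}\Big(\|\tilde\chi F_1\|_{L^1L^2}\|\pa u\|_{L^\infty L^2}
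+\|\pa^{\le1}(\tilde\chi F_2)\|_{L^2L^2}\|u\|_{LE^1_K}\Big)\\
&+\int(1-\chi)|F|\,(|\pa u|+r^{-1}|u|)\,dV_g .
\end{split}
\end{equation}

\subsubsection{The local energy decay estimate}

\begin{theorem}\label{main}
Let $g$ be as above, with $a$ and $\epsilon$ sufficiently small, and let $\Box_gu=F$. Then for all
$0\le t_0<t_1$
\begin{equation}\label{LEK}
\|\pa u\|^2_{L^\infty L^2}+\|u\|^2_{LE^1_K}+\|D_tu\|^2_{LE^0}
\lesssim E(t_0)+\|\kappa\,\pa u\|^2_{L^2([t_0,t_1]\times I_{ps})}+B(F,u),
\end{equation}
with a constant independent of $t_0$, $t_1$ and $\epsilon$.
\end{theorem}

We prove \eqref{LEK} as an a priori estimate, for real $u\in C^2$ vanishing for large $r$. Finite
energy solutions are reached by the usual approximation.

\begin{remark}
This contains the main theorem of \cite{LT20}, in the form given in the introduction there and in
the form given in Section 4. That paper also requires $h$ to be small in $C^{3,\delta}$ near
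$I_{ps}$, which we do not need. It further assumes $\kappa_1\lesssim\epsilon\la t\ra^{-1/2}$ and
$\kappa_0\lesssim\epsilon\la t\ra^{-1}$. These rates matter only when Gr\"onwall's inequality is
applied to \eqref{LEK}.
\end{remark}

\begin{remark}
Apart from textbook facts, we quote one result: the existence of a Morawetz vector field on
Schwarzschild (Lemma \ref{schw}). It is an input of \cite{LT20} as well. We assume no estimate on
Kerr. Pseudodifferential operators appear only in Section \ref{sec:norm}, because $LE^1_K$ is defined
with them, and there we need only the composition formula for smooth symbols.
\end{remark}

\subsubsection{The history}
Local energy decay goes back to Morawetz \cite{M68}. On Schwarzschild it was developed in
\cite{BS,DR09,MMTT}, among other works, using radial vector fields that vanish at $r=3M$. Such
multipliers do not suffice on Kerr \cite{Al09}. For small $a$ the estimate was proved with a
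pseudodifferential multiplier in \cite{TT}, by separation of variables in \cite{DR10}, and at higher
regularity with second order symmetry operators in \cite{AB}. The range $|a|<M$ is covered in
\cite{DRSR}. He and Klainerman \cite{HK} recently extended the method of \cite{AB} to $|a|\le0.75M$.

Perturbations that are integrable in time near the trapped set were treated in \cite{MTT}. Slower
decay was allowed in \cite{LT18} for Schwarzschild and in \cite{LT20} for Kerr. Since then, Ma and
Szeftel \cite{MaS} have treated perturbations for all $|a|<M$, one derivative higher, by combining
microlocal multipliers with \cite{DRSR}. Dafermos, Holzegel, Rodnianski and Taylor \cite{DHRT}
handle quasilinear equations by combining the estimate on exact Kerr with a top order identity that
does not resolve the trapped set. We know of no proof of Theorem \ref{main} other than the original one.

Several of our ingredients are borrowed. The plan of correcting the Schwarzschild multiplier by a
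term of size $a$ is from \cite{TT}. The observation that the errors due to $h$ carry a factor
vanishing on the trapped set is from \cite{LT18,LT20}. The vector field $W$ below is, up to a factor
$r-M$, the operator $\mathfrak T$ of \cite{HK}, and polarized vector field identities are the basic
tool of \cite{AB}. Time integrals built from an elliptic equation appear in \cite{M61}, and on Kerr
in \cite{AAG}, where they serve to find late time asymptotics. At infinity we use the multipliers of
\cite{St,MS} and Alinhac's ghost weight \cite{Al01}, as in \cite{LR,LT18}. What appears to be new is
the use of a time integral, recomputed on each slice with the perturbed metric, as a multiplier.

\subsection{The heuristics}
The polynomial \eqref{Ra} factors:
\begin{equation}\label{factor}
R_a=(r-M)\big((r^2+a^2)\tau+a\Phi\big)(y\tau-a\Phi),\qquad
y=\frac{2r\Delta}{r-M}-r^2-a^2,\quad \Delta=r^2-2Mr+a^2 .
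\end{equation}
So trapping occurs where the symbols of two vector fields vanish, namely $\pa_r$ and
$W=y\pa_t-a\pa_\phi$. The natural replacement for $(r-3M)u$ is then
\[
w=W\pa_t^{-1}u=yu-a\pa_\phi v,\qquad v=\pa_t^{-1}u,
\]
and the natural multiplier is $\pa_rw$. The only nonlocal object here is $v$.

Write the wave operator as $\cD\pa_t+\cL$, where $\cD$ has order one and $\cL$ contains no time
derivatives. Near $r=3M$ the operator $\cL$ is elliptic. If $v$ is a solution with $\pa_tv=u$, then
\[
\cL v=-\cD u .
\]
We take this equation as the \emph{definition} of $v$ on each slice, using the coefficients of $g$
rather than those of $g_K$. Then $\pa_tv-u$ is not zero, but it is two derivatives smoother than the
terms that produce it. We only have to commute $\cD$ and $\cL$ with $\pa_t$, $\pa_r$ and $\pa_\phi$,
and this costs one derivative of $h$.

\subsection{The proof}
We apply the Schwarzschild multiplier, unchanged, to $\Box_g$. This leaves a single term of
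indefinite sign, supported near $r=3M$. Proposition \ref{trap} shows that it is positive up to
negligible errors. Its proof has two steps: pair the equation with the unknown
(Lemma \ref{lagr}), and pair it with the $r$ derivative of the unknown (Lemma \ref{key}). This
replaces the Weyl calculus, the sum of squares decomposition, the vanishing lemma for the symbols,
and the low regularity operator bounds of \cite{LT20}.

\section{Vector field estimates}

\subsection{The setup}
The surfaces $r=\text{const}$ between the horizons are spacelike, and one passes from one to another
by the ordinary energy estimate. Hence, as in \cite{MMTT,TT}, we may take $r_e$ close to $2M$.
Unless otherwise indicated, integrals in Sections 2 and 4 are over $[t_0,t_1]\times\{r\ge r_e\}$ with
respect to $dt\,dx$. We use Hardy's inequality $\|r^{-1}u(t)\|_{L^2}^2\lesssim E(t)$ without comment.

Let $0\le\chi_\eta(r)\le1$ be smooth, equal to $1$ for $|r-3M|\le\eta/2$ and to $0$ for
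$|r-3M|\ge\eta$, with $|\chi_\eta'|\le4/\eta$. The number $\eta\le M/16$ is fixed in
Section \ref{sec:close}, before $a$ and $\epsilon$. Constants called $c_0$ or $C_0$ do not depend on
$\eta$. Other constants may, but none depends on $a,\epsilon,t_0,t_1$.

Fix a splitting $F=F_1+F_2$, and let $B$ be the corresponding expression in \eqref{Bdef}. The infimum
is taken at the end. Let $L=\pa_t+\pa_{r^*}$ and $\bar\pa u=(Lu,\ang u)$. Put $\cG=0$ in case (I) and
$\cG=\int_{r\ge R_1}s^{-1-2\delta}|\bar\pa u|^2$ in case (II). Define
\begin{align*}
\cR^2&=\|\kappa\,\pa u\|^2_{L^2([t_0,t_1]\times I_{ps})}+B,\\
\N^2&=\sup E+\|\pa_ru\|_{LE}^2+\|r^{-1}u\|_{LE}^2+\|(1-\chi_\eta^2)^{1/2}\pa u\|_{LE}^2+\cG+\cR^2 .
\end{align*}
We write $\Err$ for any quantity of size $O\big((a+\epsilon)\N^2+\cR\N\big)$. In particular
$\cR^2=\Err$. The main task is to show that $\N^2\lesssim E(t_0)+\Err$.

\subsubsection{The inhomogeneous term}
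Let
\[
n(t)=\|u\|_{L^2(I_{ps})}+\|\chi^2\pa_tu\|_{H^{-1}},\qquad
b(t)=\|\tilde\chi F_1\|_{L^2}E(t)^{1/2}+\|\tilde\chi F_2\|_{H^1}\,n(t).
\]
The $H^{-1}$ part of the norms $L^2_{\varrho_i}$ gives $\|n\|_{L^2}\lesssim\|u\|_{LE^1_K}$. Therefore
\begin{equation}\label{bB}
\int_{t_0}^{t_1}b\,dt\lesssim B .
\end{equation}
Call a function $m$ \emph{admissible} if $\|m(t)\|_{L^2}\lesssim E(t)^{1/2}$ and
$\|m(t)\|_{H^{-1}}\lesssim n(t)$. Examples are $\chi^2u$ and $\chi^2\pa u$. Multiplication by a
function bounded in $C^1$ preserves admissibility. If $m$ is admissible and supported in $I_{ps}$,
then $|\int Fm\,dx|\lesssim b(t)$. Writing $1=\chi^2+(1-\chi^2)$, we deduce that
\begin{equation}\label{Fterm}
\Big|\int\sqrt{|g|}\,F\,(Xu+qu)\Big|\lesssim B
\end{equation}
for any vector field $X$ and function $q$ that satisfy $|X|+r|q|\lesssim1$ and are bounded in $C^1$
on $I_{ps}$.

\subsubsection{The multiplier identity}
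For a symmetric tensor density $\Gamma^{\alpha\beta}$ let
\[
\K[\Gamma]=\Gamma(du,dX^\alpha)\pa_\alpha u
-\tfrac12\pa_\gamma(X^\gamma\Gamma^{\alpha\beta})\pa_\alpha u\,\pa_\beta u+\Gamma(du,d(qu)).
\]
This is linear in $\Gamma$ and can be computed in any coordinates. It satisfies
\begin{equation}\label{mult}
\pa_\alpha(\Gamma^{\alpha\beta}\pa_\beta u)(Xu+qu)+\K[\Gamma]
=\pa_\alpha\Big(\Gamma^{\alpha\beta}\pa_\beta u\,(Xu+qu)-\tfrac12X^\alpha\Gamma(du,du)\Big).
\end{equation}
We write $\hat g^{\alpha\beta}=\sqrt{|g|}\,g^{\alpha\beta}$ and $k=\hat g-\hat g_S$. Since $|g_S|=1$,
the equation is
\begin{equation}\label{eq}
\pa_\alpha(\hat g^{\alpha\beta}\pa_\beta u)=\Box_{g_S}u+\pa_\alpha(k^{\alpha\beta}\pa_\beta u)=\sqrt{|g|}\,F .
\end{equation}

\subsection{The Schwarzschild case}
The following is due to Marzuola, Metcalfe, Tataru and Tohaneanu \cite[Section 2]{MMTT}. Parts
(i)--(iii) are in the form recorded in \cite[Section 4]{TT}, with a large multiple of $\pa_t$ added to
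the vector field. Part (iv) is the corresponding divergence identity, together with the sign of its
boundary terms.

\begin{lemma}\label{schw}
Let $r_e<2M$ be close to $2M$. There are a smooth vector field $X=f(r)\pa_r+X^0(r)\pa_t$, a smooth
function $q(r)$, and a quadratic form $Q_S$ in $(u,\pa u)$ with the following properties.
\begin{itemize}
\item[(i)] $f/(r-3M)$ is smooth and positive, and $|X|+r|\pa X|+r|q|+r^2|q'|\lesssim1$.
\item[(ii)] Away from the horizon, and in particular near $r=3M$, $X^0$ is constant and
\[
Q_S=\K[\hat g_S]-u\,\hat g_S(du,dq)-\tfrac12(\Box_{g_S}q)u^2 .
\]
\item[(iii)] $Q_S\ge c_0\big(r^{-2}|\pa_ru|^2+(1-3M/r)^2r^{-2}|\pa u|^2+r^{-4}u^2\big)$.
\item[(iv)] For every $u$,
\[
c_0E(t_1)+c_0\int_{r=r_e}(|\pa u|^2+u^2)+\int Q_S\le C_0E(t_0)-\int\Box_{g_S}u\,(Xu+qu).
\]
\end{itemize}
\end{lemma}

\subsection{The region near infinity}
The two lemmas of this subsection are standard; compare \cite[Section 4]{LT18}. We include the
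proofs for completeness. Write $|u|_1^2=|\pa u|^2+r^{-2}u^2$.

\begin{lemma}\label{farerr}
Suppose that $|X|+r|q|+r^2|\pa q|\lesssim1$ and $dX^\alpha=O(r^{-1})$. In case (II) we also allow
$dX^\alpha=O(r^{-1})+O(s^{-1})\sigma$. Then $\int_{r\ge R_1}|\K[k]|\lesssim(a+\epsilon)\N^2$.
\end{lemma}

\begin{proof}
By the definition of $\K$,
\begin{equation}\label{Kbd}
|\K[\Gamma]|\lesssim|(\pa\Gamma)(du,du)|+r^{-1}|\Gamma|\,|u|_1^2
+s^{-1}\big(|\Gamma(du,du)|+|\Gamma(\sigma,du)|\,|\pa u|\big),
\end{equation}
where the last term occurs only in case (II). Split $k=(\hat g_K-\hat g_S)+\hat h$. By \eqref{KS} the
first part contributes $O(ar^{-2}|u|_1^2)$. The second contributes $O(\epsilon r^{-1-\delta}|u|_1^2)$ in
case (I). It does so also in case (II) where $r^*\le t/2$, since $s\gtrsim r$ there. These bounds
integrate to $O((a+\epsilon)\N^2)$.

There remains the region $r^*>t/2$ in case (II), where $\la t\ra+s\lesssim r$. Considering the two
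terms of $\mu$ in turn, we find that $s\mu/r+\min(\mu,s\mu^2)\lesssim\la t\ra^{-1-\delta}$. Hence
\[
r^{-1}|h|+|h|\,|\pa h|\lesssim\epsilon\la t\ra^{-1-\delta}.
\]
We have $\hat h=\sqrt{|g|}\,h+(\sqrt{|g|}-\sqrt{|g_K|})g_K^{-1}$, and $g_K^{-1}(\sigma,\sigma)$ and its
derivatives are $O(r^{-2})$. It follows that $\hat h$ also satisfies \eqref{weak}, up to a constant.
Now insert $du=\frac12(\pa_tu-\pa_{r^*}u)\sigma+O(|\bar\pa u|)$ in \eqref{Kbd}, and use
$|\pa\sigma|\lesssim r^{-1}$. This gives
\[
|\K[\hat h]|\lesssim\epsilon\la t\ra^{-1-\delta}|u|_1^2+\epsilon\mu|\pa u|\,|\bar\pa u|
\lesssim\epsilon\la t\ra^{-1-\delta}|u|_1^2+\epsilon s^{-1-2\delta}|\bar\pa u|^2 ,
\]
whose integral is $O(\epsilon(\sup E+\cG))$.
\end{proof}

\begin{lemma}\label{far}
There is $R\ge R_1$ such that
\begin{equation}\label{farest}
\N^2\lesssim\sup E+\int_{r\le2R}\big(|\pa_ru|^2+u^2+(1-\chi_\eta^2)|\pa u|^2\big)+\Err .
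\end{equation}
\end{lemma}

\begin{proof}
Let $A$ be the right side of \eqref{farest}, and let
$Z=\sup_{\lambda\ge2R}\lambda^{-1}\int_{\lambda\le r\le2\lambda}|u|_1^2$. We must show that
$Z+\cG\lesssim A$. Take $(X,q)$ as in Lemma \ref{farerr}, and cut it off so that it vanishes for
$r\le R$ and is unchanged for $r\ge2R$. Integrate \eqref{mult} with $\Gamma=\hat g$. By
\eqref{Fterm} and Lemma \ref{farerr},
\begin{equation}\label{farid}
\int_{r\ge2R}\K[\hat g_S]\lesssim A .
\end{equation}

First take $X=rq\,\pa_r$ and $q=(r+\lambda)^{-1}$, with $\lambda\ge2R$. For the Minkowski metric, after
integrating $q'u\,\pa_ru$ by parts, $\K$ becomes
\[
\frac{\lambda}{2(r+\lambda)^2}\big(|\pa_tu|^2+|\pa_ru|^2\big)
+\frac{2r+\lambda}{2(r+\lambda)^2}|\ang u|^2+\frac{\lambda}{r(r+\lambda)^3}u^2 .
\]
(We integrate by parts with the cutoff in place, so the extra terms lie in $R\le r\le 2R$.) This
expression is nonnegative, and it is at least $c_0\lambda^{-1}|u|_1^2$ for $\lambda\le r\le2\lambda$.
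Passing from Minkowski to $\hat g_S$ changes $\K$ by $O(r^{-2}|u|_1^2)$. Hence
$Z\le C_0R^{-1}Z+CA$, with $C_0$ independent of $R$. Taking $R$ large gives $Z\lesssim A$.

In case (II), next take $q=0$ and $X=\varphi(t-r^*)\pa_t$, where $\varphi$ is bounded and
$\varphi'=-\la\,\cdot\,\ra^{-1-2\delta}$. Then
\[
\K[\hat g_S]=\tfrac12s^{-1-2\delta}\big((1-2M/r)^{-1}|Lu|^2+|\ang u|^2\big),
\]
and \eqref{farid} gives $\cG\lesssim A$.
\end{proof}

\section{Local energy estimates close to the trapped set}

\subsection{The setup and statement}
In this section we work on $\R_t\times\Sigma$, where $\Sigma=\R_r\times\mathbb S^2$, with the product
metric and its connection $\nabla$. Latin indices refer to $\Sigma$, as do $\|\cdot\|$,
$\la\cdot,\cdot\ra$ and the Sobolev norms. Subscripts $t,r,\phi$ denote derivatives, and $\iint$ is
the integral over $[t_0,t_1]\times\Sigma$ with respect to $dt\,dr\,d\omega$.

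On $I_{ps}$ let $G=r^2\hat g=G_K+H$, where $G_K=r^2\hat g_K$. The equation is
$\dv(G\,du)=r^2\sqrt{|g|}\,F$. By \eqref{hps}, $H$ and its first derivatives are $O(\kappa_1)$, and
$H_t=O(\kappa_0)$. The Boyer--Lindquist form of the metric gives
\[
G_K(du,du)=\Delta u_r^2+|\nabla_\omega u|^2+2a\,u_tu_\phi+a^2\sin^2\theta\,u_t^2-\Delta^{-1}(Tu)^2,
\qquad T=(r^2+a^2)\pa_t+a\pa_\phi .
\]
Only the first and last terms depend on $r$. Differentiating them, with $y$ as in \eqref{factor} and
$W=y\pa_t-a\pa_\phi$, we find
\begin{equation}\label{Pi}
-\tfrac12G_r=-\tfrac12\Delta'\,\pa_r\otimes\pa_r+\Pi,\qquad
\Pi=\frac{r-M}{2\Delta^2}\,(T\otimes W+W\otimes T)-\tfrac12H_r .
\end{equation}
Note that $\Pi(dr,\cdot)=O(\kappa_1)$. Put
\[
Y=y-2a^2=\frac{(r-3M)(r^2-a^2)}{r-M},\qquad \zeta=\chi_\eta\sqrt{f/Y},\qquad U=\zeta u,
\]
with $f$ from Lemma \ref{schw}. The function $\zeta$ is smooth, since $f/Y$ is smooth and positive.
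The goal of this section is the following bound.

\begin{prop}\label{trap}
There is $c>0$ such that $\displaystyle\iint Y\,\Pi(dU,dU)\ge c\iint|WU|^2+\Err$.
\end{prop}

\subsection{The time integral}
Extend the coefficients to all of $\Sigma$ by replacing $H$ with $\chi H$, and $G_K$ with
$\chi G_K+(1-\chi)G_0$, where $G_0(du,du)=-u_t^2+u_r^2+|\nabla_\omega u|^2$. We keep the same names.
Nothing changes near the support of $U$. The tensor $G_K$ is still invariant under $\pa_t$ and
$\pa_\phi$, $G_K^{00}$ is uniformly negative, and $G_K^{ij}$ is uniformly positive definite. Define
\[
\cD=G^{00}\pa_t+2G^{0j}\pa_j,\qquad \cL=\nabla_iG_K^{ij}\nabla_j+H^{ij}\nabla_i\nabla_j-1 .
\]
Since $H$ is $O(\epsilon)$ in $C^1$, elliptic theory for the case $H=0$ and a Neumann series give,
uniformly in $t$,
\begin{equation}\label{ell}
-\la\cL z,z\ra\gtrsim\|z\|_{H^1}^2,\qquad \cL^{-1}:H^{\nu}\to H^{\nu+2}\ \text{ is bounded for }\nu=-1,0,1 .
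\end{equation}

We shall consider pairs of functions $(z,\dot z)$ in which $\dot z$ is close to $z_t$. For such a pair let
\[
\td z=\dot z\,dt+\nabla_jz\,dx^j,\qquad \cS z=\cD\dot z+\cL z .
\]
The vector field $G_K^{0j}\pa_j$ is a function of $r$ times $\pa_\phi$, so it is divergence free.
Expanding the divergence therefore gives
\begin{equation}\label{divz}
\dv(G\,\td z)=\cS z+z+G^{0j}\pa_j(z_t-\dot z)+(\dv H)\cdot\td z .
\end{equation}

Let
\[
\ell(t)=\|u\|_{L^2(I_{ps})}+\|u_r\|_{L^2(I_{ps})}+\kappa_1\|\pa u\|_{L^2(I_{ps})},
\qquad\text{so that}\quad\int\ell^2\,dt\lesssim\N^2 .
\]
We write $O(\ell)$ for a function whose $L^2(\Sigma)$ norm is $\lesssim\ell(t)$. Examples are $U$, $U_r$,
$\kappa_1\pa U$ and $G(dr,dU)=\Delta U_r+H(dr,dU)$. With $\cF=\zeta r^2\sqrt{|g|}\,F$, the equation for
$u$ and \eqref{divz} give
\begin{equation}\label{eqU}
\dv(G\,dU)=\cF+O(\ell),\qquad \cD U_t+\cL U=\cF+O(\ell).
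\end{equation}

Now define $v$ on each time slice by
\begin{equation}\label{vdef}
\cD U+\cL v=0 .
\end{equation}
By \eqref{ell}, $v\in C_tH^3\cap C^1_tH^2$, which justifies the computations below. Moreover
$\|v\|_{H^2}\lesssim\|\pa U\|+\|U\|$ and $\|v\|_{H^1}\lesssim n$. Hence $\kappa_1\nabla^{\le2}v=O(\ell)$, and
$U$, $\pa U$ and $\nabla^{\le2}v$ are admissible.

Let $e=v_t-U$. Differentiate \eqref{vdef} in $t$, subtract \eqref{eqU}, and recall that only $H$
depends on $t$. We obtain $\cL e=-\cF+O(\ell)$, that is,
\begin{equation}\label{e}
e=e_0+e_1,\qquad \|e_0\|_{H^2}\lesssim\ell,\qquad e_1=-\cL^{-1}\cF .
\end{equation}
Splitting $F=F_1+F_2$ and using \eqref{ell} with $\nu=0$ and $\nu=1$, we get
\begin{equation}\label{pair}
|\la\cF,m\ra|+|\la\nabla^{\le2}e_1,m\ra|\lesssim b\qquad\text{for admissible } m .
\end{equation}

Finally, set
\[
\psi=v_\phi-2aU,\qquad w=YU-a\psi=yU-av_\phi .
\]
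We use the following four pairs.
\begin{equation}\label{table}
\begin{array}{c|c|c|l}
z&\dot z&z_t-\dot z&\cS z\\ \hline
v&U&e&0\\
v_r&U_r&e_r&\text{of $H^{-1}$ norm}\lesssim\ell+\|v\|_{H^1}\\
\psi&U_\phi-2aU_t&e_\phi&-2a\cF+O(\ell)\\
w&WU&-ae_\phi&y\cF+O(\ell)
\end{array}
\end{equation}
All the functions $z$ and $\dot z$ here are admissible. Let us verify the last column. The first row
is \eqref{vdef}. Solving the definition of $\cS z$ for $\dot z_t$ gives
\begin{equation}\label{dt}
\|\dot z_t\|_{H^{-1}}\lesssim\|\dot z\|+\|z\|_{H^1}+\|\cS z\|_{H^{-1}},
\end{equation}
and in particular $\|U_t\|_{H^{-1}}\lesssim\ell+\|v\|_{H^1}$.

For the second row, apply $\pa_r$ to \eqref{vdef}. The terms in which $\pa_r$ falls on $H$ are
$O(\ell)$. Those in which it falls on the smooth coefficients $G_K$ have $H^{-1}$ norm
$\lesssim\|U\|+\|U_t\|_{H^{-1}}+\|v\|_{H^1}$. For the third row, apply $\pa_\phi$ to \eqref{vdef} and
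subtract $2a$ times \eqref{eqU}. This time only $H$ is differentiated. The fourth row follows from
the third and \eqref{eqU}, because $[\cD,Y]U_t+[\cL,Y]U=2Y'G(dr,dU)+O(|U|)=O(\ell)$.

\subsection{Two identities}

\begin{lemma}\label{lagr}
We have
\begin{gather}
\int\big(\|v\|_{H^1}^2+\|v_r\|_{H^1}^2+\|U_t\|_{H^{-1}}^2+\|U_{rt}\|_{H^{-1}}^2\big)\,dt\lesssim\N^2,\label{vbd}\\
\int\|w\|_{H^1}^2\,dt\lesssim\N^2+\iint|WU|^2 .\label{wbd}
\end{gather}
\end{lemma}

\begin{proof}
For any pair in \eqref{table}, \eqref{ell} and an integration by parts give
\begin{align*}
c\|z\|_{H^1}^2&\le\la\cD\dot z,z\ra-\la\cS z,z\ra\\
&=\frac{d}{dt}\la G^{00}\dot z,z\ra-\la G^{00}\dot z,z_t-\dot z\ra-\la\cS z,z\ra
+O\big(\|\dot z\|^2+\|\dot z\|\,\|z\|_{H^1}\big).
\end{align*}
We have $|\la G^{00}\dot z,z\ra|\lesssim E$. By \eqref{e} and \eqref{pair},
$|\la G^{00}\dot z,z_t-\dot z\ra|\lesssim\ell\|\dot z\|+b$. Integrating in time and using \eqref{bB},
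\[
\int\|z\|_{H^1}^2\,dt\lesssim\N^2+\int\big(\|\dot z\|^2+|\la\cS z,z\ra|\big)\,dt .
\]
For $z=v$ the last term vanishes. For $z=v_r$ it is $\lesssim(\ell+\|v\|_{H^1})\|v_r\|_{H^1}$, and for
$z=w$ it is $\lesssim b+\ell\|w\|$. The bounds for $v$, $v_r$ and $w$ follow, in this order, by the
Cauchy--Schwarz inequality. Those for $U_t$ and $U_{rt}$ then follow from \eqref{dt}.
\end{proof}

The next lemma is the central one. Neither $dU$ nor $\td\psi$ is controlled in spacetime $L^2$, but
one particular product of them has a bounded integral.

\begin{lemma}\label{key}
We have $\displaystyle\Big|\iint\Pi(dU,\td\psi)\Big|\lesssim\N^2$.
\end{lemma}

\begin{proof}
By \eqref{vbd}, the functions $\psi$, $\psi_r$ and $U_r$ have spacetime $L^2$ norm $O(\N)$. In view of
\eqref{Pi}, it therefore suffices to bound $\iint G_r(dU,\td\psi)$.

Let $\pi=G(dt,dU)$. The product rule, together with $\psi_{tr}-\dot\psi_r=e_{r\phi}$, gives the
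polarized identity for the multiplier $\pa_r$:
\begin{equation}\label{polar}
\begin{split}
G_r(dU,\td\psi)={}&\psi_r\dv(G\,dU)+U_r\dv(G\,\td\psi)+\pi\,e_{r\phi}\\
&-\dv\big(\psi_r\,G\,dU+U_r\,G\,\td\psi\big)+\pa_r\big(G(dU,\td\psi)\big).
\end{split}
\end{equation}
Every term is supported in the support of $\zeta$. The second line integrates to boundary terms at
$t_0$ and $t_1$, of size $O(\sup E)$. We estimate the three terms of the first line on a time slice.

By \eqref{eqU} and \eqref{pair}, the first contributes $O(b+\ell\|\psi_r\|)$. By \eqref{divz} and
\eqref{table},
\[
\dv(G\,\td\psi)=-2a\cF+\psi+G^{0j}\pa_je_\phi+O(\ell),
\]
so by \eqref{e} and \eqref{pair} the second contributes $O(b+\ell^2+\ell\|\psi\|)$. In the third, the
part with $e_1$ is $O(b)$, because $\pi$ is admissible. In the part with $e_0$ we move $\pa_r$ onto
$\pi$. Since $\pi_r=G^{00}U_{rt}+G^{0j}\pa_jU_r+G_r(dt,dU)$,
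\[
|\la\pi,\pa_r\pa_\phi e_0\ra|\lesssim\|\pi_r\|_{H^{-1}}\|e_0\|_{H^2}
\lesssim\big(\|U_{rt}\|_{H^{-1}}+\|U_t\|_{H^{-1}}+\ell\big)\ell .
\]
By \eqref{bB} and \eqref{vbd}, each of these bounds has time integral $O(\N^2)$.
\end{proof}

\subsection{Proof of Proposition \ref{trap}}
Since $w=YU-a\psi$ and $\dot w=YU_t-a\dot\psi$, we have $Y\,dU=\td w+a\,\td\psi-Y'U\,dr$. The term with
$\td\psi$ contributes $O(a\N^2)$, by Lemma \ref{key}. The term with $dr$ contributes $\Err$, because
$\Pi(dr,\cdot)=O(\kappa_1)$ and $\|\kappa_1\pa U\|_{L^2L^2}\lesssim\cR+\epsilon\N$. Thus
\[
\iint Y\,\Pi(dU,dU)=\iint\Pi(dU,\td w)+\Err .
\]
Using $\dot w=WU$ and $y+r^2+a^2=2r\Delta/(r-M)$, we compute from \eqref{Pi} that
\begin{equation}\label{pos}
\Pi(dU,\td w)=\frac{r-M}{\Delta^2}\Big((r^2+a^2)|WU|^2+a\,w_\phi\,WU\Big)
-\frac{ar}{\Delta}\big(U_tw_\phi-U_\phi\dot w\big)-\tfrac12H_r(dU,\td w).
\end{equation}
The middle term is a divergence up to a harmless error. Indeed $\dot w=w_t+ae_\phi$, so
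\[
U_tw_\phi-U_\phi\dot w=\pa_t(Uw_\phi)-\pa_\phi(U\dot w)+aUe_{\phi\phi}.
\]
By \eqref{e} and \eqref{pair}, the middle term of \eqref{pos} therefore integrates to $O(a\N^2)$.

Let $J^2=\iint|WU|^2$. By \eqref{wbd}, $\|\td w\|_{L^2L^2}\lesssim\N+J$. Hence
\[
\iint\Pi(dU,\td w)\ge2cJ^2-C(aJ+\cR+\epsilon\N)(\N+J)-Ca\N^2
\]
for some $c>0$. For small $a$ the right side is at least $cJ^2+\Err$. \qed

\section{Proof of the main theorem}

\subsection{Closing the estimate}\label{sec:close}
Let $X$ and $q$ be as in Lemma \ref{schw}. Substitute \eqref{eq} into part (iv) of that lemma, and use
\eqref{mult} with $\Gamma=k$. The boundary terms due to $k$ are $O(a+\epsilon)$ times those already
present, and can be absorbed. With \eqref{Fterm} we obtain
\begin{equation}\label{start}
c_0E(t_1)+\int\big(Q_S+\K[k]\big)\le C_0E(t_0)+\Err .
\end{equation}

Split the integrand using $1=(1-\chi_\eta^2)+\chi_\eta^2$. In the first part we use Lemma
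\ref{schw}(iii) for $Q_S$, and the bound $\int(1-\chi_\eta^2)|\K[k]|=\Err$. This bound follows from
Lemma \ref{farerr} for $r\ge R_1$, and from $|k|+|\pa k|\lesssim a+\epsilon$ for $r\le R_1$.

For the second part we compute in polar coordinates. Let $\tilde q=q-f'/2$ and
$q_0=-\frac12r^2\Box_{g_S}q$. Near $r=3M$, Lemma \ref{schw}(ii) and \eqref{Pi} give
\begin{equation}\label{bulk}
\begin{split}
r^2\big(Q_S+\K[k]\big)={}&\big(f'\Delta-\tfrac12f\Delta'\big)u_r^2+q_0u^2+f\,\Pi(du,du)+\tilde q\,G(du,du)\\
&+O\big(a^2|uu_r|+\kappa_1|\pa u|(|u|+|u_r|)+\kappa_0|\pa u|^2\big).
\end{split}
\end{equation}
After multiplication by $\chi_\eta^2$, the second line integrates to $\Err$.

When $g=g_S$, formula \eqref{bulk} is an exact expression for $r^2Q_S$, which we compare with Lemma
\ref{schw}(iii). The coefficient of $u^2$ gives $q_0>0$. That of $|\nabla_\omega u|^2$ gives
$\tilde q\ge0$, and that of $u_t^2$ gives $\tilde q(3M)\le0$. Hence $\tilde q$ vanishes to second order
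at $3M$. Also $f(3M)=0$ and $f'(3M)>0$. We can now treat the first line of \eqref{bulk} for general $g$.

If $\eta$ is small, the first two terms are at least $c_0(u_r^2+u^2)$ on the support of $\chi_\eta$.
For the third, recall that $\chi_\eta^2f=Y\zeta^2$ and $\Pi(dr,\cdot)=O(\kappa_1)$. By Proposition \ref{trap},
\[
\iint\chi_\eta^2f\,\Pi(du,du)=\iint Y\,\Pi(dU,dU)+\Err\ge c\iint|WU|^2+\Err .
\]
For the fourth, integrate \eqref{mult} with $\Gamma=\hat g$ and the multiplier $\chi_\eta^2\tilde q\,u$.
Since $|\chi_\eta^2\tilde q|+|(\chi_\eta^2\tilde q)'|\le C_0\eta$ and
$G(dr,du)=\Delta u_r+O(\kappa_1|\pa u|)$, this gives
\[
\Big|\iint\chi_\eta^2\tilde q\,G(du,du)\Big|
\le C_0\eta\Big(E(t_0)+E(t_1)+\int_{I_{ps}}(u_r^2+u^2)\Big)+\Err .
\]
We fix $\eta$ so small that $E(t_1)$ and the integral here are absorbed by the positive terms already found.

With $R$ from Lemma \ref{far}, inequality \eqref{start} has become
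\[
E(t_1)+\int_{r\le2R}\big(u_r^2+u^2+(1-\chi_\eta^2)|\pa u|^2\big)+\iint|WU|^2\lesssim E(t_0)+\Err .
\]
Shortening the time interval does not increase $\N$ or $\cR$, so $E(t_1)$ can be replaced by $\sup E$.
Lemma \ref{far} then gives
\[
\N^2+\iint|WU|^2\lesssim E(t_0)+(a+\epsilon)\N^2+\cR\N .
\]
Since $\N$ is finite and $a+\epsilon$ is small, we conclude that
\begin{equation}\label{closed}
\N^2+\iint|WU|^2\lesssim E(t_0)+\cR^2 .
\end{equation}

\subsection{The microlocal norm}\label{sec:norm}
It remains to bound the left side of \eqref{LEK} by the left side of \eqref{closed}. The energy and
the four $LE$ norms in $\|u\|_{LE^1_K}$ are bounded by the definition of $\N$, because $\tilde\chi_0$
vanishes on the support of $\chi_\eta$. For the other terms write
\[
\chi u=\zeta_1U+\chi(1-\chi_\eta^2)u,\qquad \zeta_1=\chi_\eta\sqrt{Y/f}.
\]
The second summand has spacetime $H^1$ norm $O(\N)$, which is enough for all of them. For the first
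summand, \eqref{vbd} bounds $\|D_tu\|_{LE^0}$ and the $H^{-1}$ parts of the norms $L^2_{\varrho_i}$. So
we are left with $P_iU$, where
\[
P_i=\varrho_i(D,x)\chi\,(D_t-\tau_j(D,x))\,\zeta_1,\qquad\{i,j\}=\{1,2\}.
\]

Let $\cD_K$ and $\cL_K$ be the operators $\cD$ and $\cL$ with $H=0$, and consider the differential
operator $V=\cL_K\,y+a\,\pa_\phi\cD_K$. We have $VU=\cL_Kw+a\,\pa_\phi(\cD_KU+\cL_Kv)$, and the
expression in parentheses is $O(\ell)$ by \eqref{vdef}. Hence
\begin{equation}\label{V}
\|VU\|_{H^{-1}}\lesssim\|w\|_{H^1}+\ell .
\end{equation}
On the support of $\zeta_1$, the principal symbols of $W$ and $V$ are nonvanishing functions of $x$ times
\[
p_W=y\tau-a\Phi,\qquad p_V=y\tau_1\tau_2+a\Phi(\tau-\tau_1-\tau_2).
\]
They satisfy the identity
\[
(y\tau_i-a\Phi)(\tau-\tau_j)=\tau_i\,p_W-p_V .
\]
By \eqref{factor}, $r_a(\Phi/\tau_i)$ is the root of $y(r)=a\Phi/\tau_i$. Since $y'>0$ near $3M$, it
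follows that for large $\xi$ the symbol $\varrho_i$ is $y\tau_i-a\Phi$ times a symbol of order $-1$.
The composition formula now gives
\[
P_i=A_0W+A_{-1}V+A_0'+A_{-1}'D_t,\qquad A_\nu,A_\nu'\in OPS^\nu,
\]
with smooth symbols, uniformly in $a$. By \eqref{V},
\[
\|P_iU\|_{L^2}\lesssim\|WU\|+\|w\|_{H^1}+\|U_t\|_{H^{-1}}+\ell .
\]
Lemma \ref{lagr} yields $\|P_iU\|^2_{L^2L^2}\lesssim\N^2+\iint|WU|^2$. Together with \eqref{closed}, and
after taking the infimum over the splittings of $F$, this proves Theorem \ref{main}. \qed

\end{document}
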